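# A short proof of $L^p$ well-posedness for monotone BSDEs with jumps in a general filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kruse–Popier theorem on existence and uniqueness of $L^p$ solutions, $p>1$, of multidimensional BSDEs with a monotone generator and with Brownian and Poisson noise in a general filtration. The proof consists of three lemmas and a contraction. It uses no Itô formula for $|y|^p$, no weak compactness, no truncation of the data or the generator, and no preliminary $L^2$ theory. For $p<2$ it weakens the Lipschitz hypothesis of the authors' published correction. An explicit example shows that our exponent is optimal and that the uncorrected statement is false.

## 1. The theorem

Let $(\mathcal F_t)_{t\le T}$ be a complete, right-continuous filtration. It carries a $k$-dimensional Brownian motion $W$ and a Poisson random measure $\pi$ on $\mathcal U\times(0,T]$, where $\mathcal U$ is a Borel subset of a Euclidean space. The compensator of $\pi$ is $\nu=\mu(du)\,dt$ with $\mu$ $\sigma$-finite, and $\tilde\pi=\pi-\nu$. Write $X^*=\sup_{t\le T}|X_t|$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The bracket $[N]$ of a vector local martingale is the sum of the brackets of its coordinates.

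Let $\mathbb E_\pi[\,\cdot\,|\tilde{\mathcal P}]$ denote conditional expectation, under the measure $\mathbb P(d\omega)\pi(\omega;du,dt)$, given the predictable $\sigma$-field in $(\omega,t,u)$. A local martingale $M$ with $M_0=0$ is *orthogonal* if $[M^i,W^j]=0$ for all $i,j$ and $\mathbb E_\pi[\Delta M|\tilde{\mathcal P}]=0$. We consider the $\mathbb R^d$-valued equation

$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,\psi_s)\,ds-\int_t^T Z_s\,dW_s-\int_t^T\!\!\int_{\mathcal U}\psi_s(u)\,\tilde\pi(du,ds)-\int_t^T dM_s. \tag{1}
$$

Here $\xi$ is $\mathcal F_T$-measurable, $Y$ is adapted and càdlàg, $Z$ and $\psi$ are predictable, and $M$ is orthogonal. For $\gamma\in\{\pi,\nu\}$, let $\mathcal E^p_\gamma$ be the space of such quadruples with finite norm

$$
\Big\|\,Y^*+\Big(\int_0^T|Z|^2dt\Big)^{1/2}+\Big(\int|\psi|^2d\gamma\Big)^{1/2}+[M]_T^{1/2}\Big\|_p .
$$

Fix $p>1$. If $p\ge2$, put $\mathcal X=L^2(\mu)$. If $p<2$, put $\mathcal X=L^p(\mu)+L^2(\mu)$, with

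$$|\phi|_{\mathcal X}=\inf\{\|\phi^1\|_{L^p(\mu)}+\|\phi^2\|_{L^2(\mu)}:\phi=\phi^1+\phi^2\}.$$

The generator $f:\Omega\times[0,T]\times\mathbb R^d\times\mathbb R^{d\times k}\times\mathcal X\to\mathbb R^d$ is progressively measurable and satisfies:

* **(H1)** $f$ is continuous in $y$, and $\langle f(t,y,z,\phi)-f(t,y',z,\phi),y-y'\rangle\le\alpha|y-y'|^2$.
* **(H2)** $\mathbb E\int_0^T\sup_{|y|\le r}|f(t,y,0,0)-f(t,0,0,0)|\,dt<\infty$ for every $r$.
* **(H3)** $|f(t,y,z,\phi)-f(t,y,z',\phi')|\le K(|z-z'|+|\phi-\phi'|_{\mathcal X})$.

**Theorem 1.** *Assume (H1)–(H3) and $\zeta:=|\xi|+\int_0^T|f(t,0,0,0)|\,dt\in L^p$. Let $\gamma=\pi$ if $p<2$, and let $\gamma$ be either $\pi$ or $\nu$ if $p\ge2$. Then (1) has exactly one solution in $\mathcal E^p_\gamma$. Its norm is at most $C(p,\alpha,K,T)\,\|\zeta\|_p$.*

### Previous results

The Brownian case is due to Briand, Delyon, Hu, Pardoux and Stoica [2]. In the present setting the result is the main theorem of Kruse and Popier [11, Theorems 1 and 2, Proposition 2], which has to be read together with their correction [12].

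* For $p\ge2$, their theorem is the case $\gamma=\nu$ of Theorem 1.
* For $p<2$, the statement printed in [11] has $\gamma=\nu$ and the $L^2(\mu)$ norm in (H3). In [12] the authors report an error in its proof. Section 6 below shows that both existence and uniqueness fail in that form.
* The corrected theorem for $p<2$ in [12] has $\gamma=\pi$ and the $L^1(\mu)+L^2(\mu)$ norm in (H3). Theorem 1 contains it, since $\|\phi\|_{L^1+L^2}\le2|\phi|_{\mathcal X}$. To see this, split a function of $L^p$ norm one at height one.

Both papers assume $\mathbb E\int_0^T|f(t,0,0,0)|^pdt<\infty$, which is more than we need. We do not treat the two further topics of [11], comparison and random horizons.

The proof in [11, 12] first builds an $L^2$ theory. This takes mollification, weak compactness with identification of the limit, truncation of the data, a fixed point, and a second round of approximations to reach (H2). The cases $p>2$ and $p<2$ then need separate a priori estimates. For $p<2$ these rest on an Itô–Meyer formula for $|y|^p$, the Bichteler–Jacod inequality and a technical pointwise inequality.

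Related papers extend the theory in other directions, with proofs of a similar structure:

* Eddahbi, Fakhouri and Ouknine [4] treat generalized equations for $p\ge2$.
* Klimsiak and Rzymowski [10] allow very general dependence on the martingale part for $p=2$. They use weak compactness and successive truncations.
* Yao [17] treats $p<2$ with an $L^p(\mu)$ Lipschitz condition, for finite $\mu$ and the natural filtration. He uses mollification, a stability estimate and truncations.
* Elmansouri and El Otmani [5] allow stochastic coefficients in the natural filtration. For $p<2$ they use the Itô–Meyer formula and the $L^1+L^2$ norm.
* Bouchard, Possamaï, Tan and Zhou [1] show that $Y$ controls the martingale part of scalar supersolutions. For $p<2$ they use the formula of [11].

### What is new

The main contribution is the proof, which makes three simplifications.

1. The a priori estimate is proved for all $p>1$ at once (Lemma 2). The obstacle stressed in [1, 5, 11, 17] is that the Burkholder–Davis–Gundy (BDG) inequality fails for jump martingales at the exponent $p/2<1$. One integration by parts lets us use the exponent $p$ instead.
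2. General growth in $y$ and unbounded data are handled in a single passage to the limit, because one martingale dominates all the approximations (Lemma 3).
3. The dependence on $(z,\psi)$ is never absorbed inside an Itô formula. It enters only through a martingale inequality, which we prove directly (Lemma 4).

To my knowledge, the $L^p+L^2$ hypothesis in this generality and the non-uniqueness example are also new.

The individual devices are classical. Bounding $|Y|$ by a convexity argument is standard; see [2]. Integrating by parts against an increasing weight comes from proofs of the BDG inequalities [6, 7]. Yosida approximation of BSDEs appears in [8, 16]. Lemma 4 is an inequality of Bichteler–Jacod type [14], and its proof uses Davis's splitting of jumps [3]. Treating the martingale part as a single unknown follows [13, 10].

### Tools

Let $\mathcal H^p$ be the Banach space of martingales $N$ with $N_0=0$ and $\|N\|_{\mathcal H^p}=\|[N]_T^{1/2}\|_p<\infty$. Besides basic stochastic calculus and the Doob and BDG inequalities, we use two textbook facts.

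**(A)** [9, III.4.20 and III.4.24]. Every local martingale with $N_0=0$ is uniquely of the form $N=\int Z\,dW+\int\psi\,d\tilde\pi+M$ with $M$ orthogonal, and $\psi=\mathbb E_\pi[\Delta N|\tilde{\mathcal P}]$. We call $(Z,\psi,M)$ the *components* of $N$. They depend linearly on $N$.

**(B)** [15]. A continuous map $G:\mathbb R^d\to\mathbb R^d$ with $\langle Gx-Gx',x-x'\rangle\ge|x-x'|^2$ is a bijection.

From now on, $C$ depends only on $p$ and may change from line to line.

## 2. The a priori estimate

**Lemma 2.** *Let $dY=-a\,dt+dN$, where $a$ is progressive and $N$ is a local martingale with $N_0=0$. Suppose that $\langle Y,a\rangle\le|Y|g$ for a progressive $g\ge0$, and that $Y^*$ and $\eta=|Y_T|+\int_0^Tg\,dt$ are integrable. Then*

$$\text{(a)}\quad |Y_t|\le\mathbb E[\eta\,|\,\mathcal F_t],\qquad\qquad\text{(b)}\quad\|Y^*\|_p+\|N\|_{\mathcal H^p}\le C\|\eta\|_p .$$

*Proof.* (a) The function $\varphi(y)=(\varepsilon^2+|y|^2)^{1/2}$ is smooth and convex, and $\langle\nabla\varphi(Y),a\rangle\le g$. By Itô's formula, $\varphi(Y_t)+\int_0^tg\,ds$ is a local martingale plus an increasing process. It is dominated by an integrable variable, so it is a submartingale. Let $\varepsilon\to0$.

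(b) By homogeneity, it suffices to bound the left side by $C$ when $\|\eta\|_p\le1$. Put

$$S_t=1+\sup_{s\le t}|Y_s|,\qquad L_t=\int_0^t\Big\langle\frac{Y_{s-}}{S_{s-}},\,dN_s\Big\rangle,\qquad L^*_t=\sup_{s\le t}|L_s| .$$

Then $[L]\le[N]$, and $\|S_T\|_p\le C$ by (a) and Doob's inequality. Since $S$ is increasing, integration by parts gives

$$\Big|\int_0^t\langle Y_-,dN\rangle\Big|=\Big|\int_0^tS_-\,dL\Big|=\Big|S_tL_t-\int_0^tL\,dS\Big|\le2S_TL_t^* .$$

Hence, by Itô's formula for $|Y|^2$,

$$[N]_t=|Y_t|^2-|Y_0|^2+2\int_0^t\langle Y,a\rangle\,ds-2\int_0^t\langle Y_-,dN\rangle\le S_T\,(S_T+2\eta+4L_t^*).$$

Let $\sigma=\inf\{t:[N]_t>\ell\}\wedge T$ and $x=\|[N]_\sigma^{1/2}\|_p$. Then $x<\infty$, because $|\Delta N|=|\Delta Y|\le2Y^*$. The Cauchy–Schwarz and BDG inequalities give

$$x^2\le\|S_T\|_p\,\|S_T+2\eta+4L_\sigma^*\|_p\le C(1+x).$$

So $x\le C$. Let $\ell\to\infty$. ∎

Since $\mathcal F_0$ need not be trivial, the lemma also applies on any interval $[s,T]$, with $N-N_s$ in place of $N$.

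## 3. Generators that depend only on $y$

Call $h:\mathbb R^d\to\mathbb R^d$ *dissipative* if $\langle h(y)-h(y'),y-y'\rangle\le0$ for all $y,y'$.

**Lemma 3.** *Let $h(\omega,t,y)$ be progressive in $(\omega,t)$, and continuous and dissipative in $y$. Suppose that $\rho_r(t)=\sup_{|y|\le r}|h(t,y)|$ is $\mathbb P\otimes dt$-integrable for every $r$, and that $\eta=|\xi|+\int_0^T|h(t,0)|\,dt\in L^p$. Then there is exactly one pair $(Y,N)$ with $Y^*\in L^p$, $N\in\mathcal H^p$ and*

$$dY=-h(t,Y)\,dt+dN,\qquad Y_T=\xi. \tag{2}$$

*Moreover, $\|N\|_{\mathcal H^p}\le C\|\eta\|_p$.*

*Proof.* For uniqueness, apply Lemma 2 with $g=0$ to the difference of two solutions.

*Approximation.* Fix $(\omega,t)$. By (B), the map $G_ny=y-h(y)/n$ has an inverse $J_n$, which is $1$-Lipschitz. The Yosida approximation

$$h_n(y)=h(J_ny)=n(J_ny-y)$$

is therefore $2n$-Lipschitz and dissipative. We have $|J_ny-y|=|J_ny-J_nG_ny|\le|h(y)|/n$. Hence $|h_n|\le|h|$, and $h_n\to h$ locally uniformly in $y$. Also, $h_n$ is progressive, because $J_ny$ lies in a closed ball $B$ exactly when $\inf_{x\in B\cap\mathbb Q^d}|G_nx-y|=0$.

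Consider the progressive processes with finite norm $\int_0^Te^{4nt}\|Y_t\|_p\,dt$. On this space the map

$$Y\mapsto\Big(\mathbb E\Big[\xi+\int_t^Th_n(s,Y_s)\,ds\,\Big|\,\mathcal F_t\Big]\Big)_{t\le T}$$

is a $\frac12$-contraction, by Minkowski's inequality and Fubini's theorem. Its fixed point gives a solution $(Y^n,N^n)$ of (2) with generator $h_n$. Here $N^n$ is a martingale, and $(Y^n)^*\in L^p$ by Doob's inequality. Since $\langle y,h_n(t,y)\rangle\le|y|\,|h(t,0)|$, Lemma 2(a) yields

$$|Y_t^n|\le R_t:=\mathbb E[\eta\,|\,\mathcal F_t]\quad\text{for all }n,\qquad\text{where }R^*\in L^p.$$

*Convergence.* Fix $r$ and put

$$\tau=\inf\{t:R_t>r\}\wedge T,\qquad e_n(t)=\sup_{|y|\le r}|h_n(t,y)-h(t,y)| .$$

Then $e_n\to0$ pointwise and $e_n\le2\rho_r$, so $\mathbb E\int_0^Te_n\,dt\to0$.

Before time $\tau$, every $Y^n$ lies in the ball of radius $r$. As $h$ is dissipative, the stopped process $D_t=Y^n_{t\wedge\tau}-Y^m_{t\wedge\tau}$ satisfies the hypothesis of Lemma 2 with $g=e_n+e_m$. On $\{R^*\le r\}$ we have $\tau=T$ and $D_T=0$. Elsewhere $|D_T|\le2R^*$. By Lemma 2(a) and Doob's weak-type inequality, for $\lambda>0$,

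$$\mathbb P\big((Y^n-Y^m)^*>\lambda\big)\le\mathbb P(R^*>r)+\frac1\lambda\,\mathbb E\Big[2R^*\mathbf 1_{\{R^*>r\}}+\int_0^T(e_n+e_m)\,dt\Big].$$

Let $n,m\to\infty$ and then $r\to\infty$. This shows that $(Y^n)$ is Cauchy for uniform convergence in probability. A subsequence therefore converges uniformly, almost surely, to an adapted càdlàg $Y$ with $|Y|\le R$ and $Y_T=\xi$.

Put $N_t=Y_t-Y_0+\int_0^th(s,Y_s)\,ds$. For fixed $r$, dominated convergence gives $N^n_{t\wedge\tau}\to N_{t\wedge\tau}$ almost surely along the subsequence. These variables are bounded by $2R^*+\int_0^T\rho_r\,dt\in L^1$, so $N_{\cdot\wedge\tau}$ is a martingale. Since $\tau=T$ once $r\ge R^*$, the process $N$ is a local martingale. Lemma 2(b) with $g=|h(\cdot,0)|$ gives $\|N\|_{\mathcal H^p}\le C\|\eta\|_p$. ∎

## 4. The components of a martingale

For an interval $I=(s,t]$, write $\|N\|_I=\|([N]_t-[N]_s)^{1/2}\|_p$. Put $\theta(\delta)=\delta^{1/2}+\delta^{1-1/p}$, which tends to $0$ with $\delta$.

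**Lemma 4.** *Let $N\in\mathcal H^p$ have components $(Z,\psi,M)$, and let $\gamma$ be as in Theorem 1. Then*

$$\text{(a)}\quad\Big\|\Big(\int_0^T|Z|^2dt\Big)^{1/2}+\Big(\int|\psi|^2d\gamma\Big)^{1/2}+[M]_T^{1/2}\Big\|_p\le C\|N\|_{\mathcal H^p},$$

$$\text{(b)}\quad\Big\|\int_I\big(|Z_t|+|\psi_t|_{\mathcal X}\big)\,dt\Big\|_p\le C\,\theta(|I|)\,\|N\|_I .$$

*Proof.* For (b), replace $N$ by $\int\mathbf 1_I\,dN$. By homogeneity we may then assume $\|N\|_{\mathcal H^p}\le1$ in both parts.

The continuous part of $[N]$ is $\int|Z|^2dt+[M]^c$. Together with Cauchy–Schwarz, this settles the terms in $Z$. The bound on $M$ follows from those on $Z$ and $\psi$ with $\gamma=\pi$, by the triangle inequality for $[\,\cdot\,]^{1/2}$. It remains to treat $\psi$.

Let $\beta$ be optional with $|\beta|\le|\Delta N|$, and let $\phi=\mathbb E_\pi[\beta|\tilde{\mathcal P}]$. The measure $\pi$ has at most one atom at each time. So, for $q\ge1$ and any predictable process $H\ge0$, the conditional Jensen inequality gives

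$$\mathbb E\int H|\phi|^q\,d\nu=\mathbb E\int H|\phi|^q\,d\pi\le\mathbb E\sum_{t\le T}H_t|\beta_t|^q. \tag{3}$$

*Case $p\ge2$.* Let $A_t=\int_{\mathcal U\times(0,t]}|\psi|^2d\gamma$, which is finite by (3). Let $\sigma=\inf\{t:A_t>\ell\}\wedge T$. Since $A\le A_-+|\psi|^2$ holds $\gamma$-almost everywhere,

$$A_\sigma^{p/2}\le\frac p2\int_0^\sigma A^{p/2-1}dA\le C\int_{\mathcal U\times(0,\sigma]}\big(A_-^{p/2-1}|\psi|^2+|\psi|^p\big)\,d\gamma .$$

By (3) with $\beta=\Delta N$, and since $\sum|\Delta N|^p\le[N]_T^{p/2}$,

$$x:=\mathbb E A_\sigma^{p/2}\le C\,\mathbb E\big[(A_\sigma\wedge\ell)^{p/2-1}[N]_T+[N]_T^{p/2}\big]<\infty .$$

Hölder's inequality gives $x\le C(x^{1-2/p}+1)$, so $x\le C$. Letting $\ell\to\infty$ proves (a), and (b) follows by Cauchy–Schwarz from the case $\gamma=\nu$.

*Case $p<2$.* Let $Q=(1+[N])^{1/2}$, so that $\mathbb EQ_T^p\le2$. Split $\Delta N=\beta^1+\beta^2$ with $\beta^1=\Delta N\,\mathbf 1_{\{|\Delta N|>Q_-\}}$. Then $\psi=\psi^1+\psi^2$, where $\psi^i=\mathbb E_\pi[\beta^i|\tilde{\mathcal P}]$. Concavity of $x^{p/2}$ and the bound $Q\le\sqrt2\,(Q_-\vee|\Delta N|)$ give

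$$\Delta(Q^p)\ge\tfrac p2\,Q^{p-2}|\Delta N|^2\ge\tfrac14\big(|\beta^1|^p+Q_-^{p-2}|\beta^2|^2\big).$$

Sum over time and use (3). For both $\kappa=\pi$ and $\kappa=\nu$ we obtain

$$\mathbb E\int|\psi^1|^p\,d\kappa+\mathbb E\int Q_-^{p-2}|\psi^2|^2\,d\kappa\le8. \tag{4}$$

Since $Q_-\le Q_T$ and $v^{1-p/2}w^{p/2}\le v+w$ for $v,w\ge0$, it follows that

$$\mathbb E\Big(\int|\psi^2|^2d\kappa\Big)^{p/2}\le\mathbb E\Big[(Q_T^p)^{1-p/2}\Big(\int Q_-^{p-2}|\psi^2|^2d\kappa\Big)^{p/2}\Big]\le10. \tag{5}$$

As $\pi$ is a counting measure, $(\int|\psi^1|^2d\pi)^{p/2}\le\int|\psi^1|^pd\pi$. So (4) and (5) with $\kappa=\pi$ prove (a). With $\kappa=\nu$ they prove (b), because Hölder's inequality gives

$$\int_I|\psi_t|_{\mathcal X}\,dt\le|I|^{1-1/p}\Big(\int|\psi^1|^pd\nu\Big)^{1/p}+|I|^{1/2}\Big(\int|\psi^2|^2d\nu\Big)^{1/2}.\qquad∎$$

## 5. Proof of Theorem 1

Multiplying $Y,Z,\psi,dM$ by $e^{\alpha t}$ turns (1) into the equation with terminal value $e^{\alpha T}\xi$ and generator $e^{\alpha t}f(t,e^{-\alpha t}y,e^{-\alpha t}z,e^{-\alpha t}\phi)-\alpha y$. So we may assume $\alpha=0$.

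Let $N\in\mathcal H^p$ have components $(Z,\psi,M)$. By Lemma 4(b), $\psi_t$ lies in the separable space $\mathcal X$ outside a $\mathbb P\otimes dt$-null set, on which we set it to zero. By (H1)–(H3) and Lemma 4(b), the function

$$h(t,y)=f(t,y,Z_t,\psi_t)$$

satisfies the hypotheses of Lemma 3. Let $\Gamma N\in\mathcal H^p$ be the martingale part of the resulting solution of (2).

*Contraction.* Divide $(0,T]$ into consecutive intervals $I_1,\dots,I_n$ of length $T/n$. Take $N,N'\in\mathcal H^p$. The difference of the corresponding solutions of (2) vanishes at $T$. It satisfies the hypothesis of Lemma 2 with $g=K(|Z-Z'|+|\psi-\psi'|_{\mathcal X})$. Apply Lemma 2(b) from the left endpoint of $I_i$, and then Lemma 4(b):

$$\|\Gamma N-\Gamma N'\|_{I_i}\le C\sum_{j\ge i}\Big\|\int_{I_j}g\,dt\Big\|_p\le CK\,\theta(T/n)\sum_{j\ge i}\|N-N'\|_{I_j}.$$

Choose $n=n(p,K,T)$ so that $CK\theta(T/n)\le\frac14$. The norm $\|N\|_\circ=\sum_{i=1}^n2^i\|N\|_{I_i}$ is equivalent to that of $\mathcal H^p$. Since $\sum_{i\le j}2^i\le2^{j+1}$,

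$$\|\Gamma N-\Gamma N'\|_\circ\le\tfrac12\|N-N'\|_\circ .$$

So $\Gamma$ has exactly one fixed point $N$. By Lemma 3, $\|N\|_\circ\le2\|\Gamma0\|_\circ\le C(p,K,T)\|\zeta\|_p$.

*Existence and the bound.* The components of the fixed point, together with the corresponding $Y$ from (2), solve (1). Lemma 4(a) bounds $(Z,\psi,M)$. Lemma 4(b) and Lemma 2(b) with

$$g_t=|f(t,0,0,0)|+K(|Z_t|+|\psi_t|_{\mathcal X}) \tag{6}$$

bound $Y^*$.

*Uniqueness.* The martingale part of any solution in $\mathcal E^p_\gamma$ lies in $\mathcal H^p$. For $\gamma=\pi$ this is the triangle inequality. For $\gamma=\nu$ it follows from Lemma 2(b) with (6) and Cauchy–Schwarz. That martingale is therefore the fixed point of $\Gamma$. It determines $(Z,\psi,M)$ by (A), and then $Y$ by Lemma 3. ∎

## 6. Sharpness for $p<2$

This section is not needed for the proof. It shows that, for $p<2$, Theorem 1 fails with $\gamma=\nu$, and that $L^p+L^2$ cannot be replaced in (H3) by $L^r+L^2$ for any $r\in(p,2]$. Part (a) below is a variant of an example in [12].

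Take $d=T=1$ and let $\mu$ be Lebesgue measure on $\mathcal U=(0,1)$. Then $L^r(\mu)+L^2(\mu)=L^r(\mu)$ for $r\le2$, with equal norms.

**Proposition 5.** *Let $1<p<r\le2$.*

*(a) For $f=0$, there is $\xi\in L^p$ for which (1) has no solution in $\mathcal E^p_\nu$.*

*(b) For $f=\|\psi\|_{L^r(\mu)}$ and $\xi=0$, equation (1) has a nonzero solution in $\mathcal E^p_\pi$, besides the zero solution. If $r=2$, this solution also belongs to $\mathcal E^p_\nu$.*

*Proof.* (a) Take $\phi\in L^p(\mu)\setminus L^2(\mu)$, and put $N=\int\phi\,d\tilde\pi$ and $\xi=N_1$. Then $N\in\mathcal H^p$, because $\mathbb E(\int\phi^2d\pi)^{p/2}\le\int|\phi|^pd\mu$. In any solution with $Y^*\in L^p$, the process $Y$ is a martingale, so $Y=N$. By (A), $\psi=\phi$, and so $\int|\psi|^2d\nu=\infty$.

(b) For $t<1$ put $b_t=(1-t)^{-r/(r-p)}\ge1$, and let $B=\{(u,t):t<1,\ u<b_t^{-p}\}$. Let $V_t$ be the product of the factors $1+b_s$ over the finitely many atoms $(u,s)$ of $\pi$ in $B$ with $s\le t$. By the exponential formula for Poisson measures,

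$$\mathbb EV_1^p=\exp\int_0^1\big((1+b_t)^p-1\big)\,b_t^{-p}\,dt\le\exp(2^p).$$

Set $Z=0$, $M=0$ and

$$Y_t=(1-t)\,V_t\,\exp\Big(-\int_0^tb_s^{1-p}ds\Big),\qquad\psi_t(u)=Y_{t-}\,b_t\,\mathbf 1_B(u,t).$$

Then $\|\psi_t\|_{L^r(\mu)}=Y_{t-}b_t^{1-p/r}=Y_{t-}/(1-t)$. The product rule gives

$$dY_t=-\|\psi_t\|_{L^r(\mu)}\,dt+\int_{\mathcal U}\psi_t(u)\,\tilde\pi(du,dt),\qquad Y_0=1,\quad Y_1=0 .$$

Finally, $Y^*\le V_1$ and $\int\psi^2d\pi=\sum(\Delta Y)^2\le\sum(\Delta V)^2\le V_1^2$, so this solution lies in $\mathcal E^p_\pi$. Since $\|\psi_t\|_{L^r(\mu)}\le V_1$, it also lies in $\mathcal E^p_\nu$ when $r=2$. ∎

The data in (a), and those in (b) with $r=2$, satisfy all the hypotheses of [11, Theorem 2] as first printed, with the natural filtration of $(W,\pi)$.
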